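# Event Horizons of Dynamical Black Rings and Their Generalizations with a Positive Cosmological Constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the event horizon of Kastor–Traschen solutions with extended sources in every dimension, without assuming symmetry. We prove that the horizon is the graph of a Newtonian potential, and that it exists exactly when the total mass is at most the extremal mass. For a source on a closed submanifold of codimension at least three, the horizon evolves from the unit normal bundle of the submanifold into a sphere. The same topologies persist for arbitrarily long times in solutions with bounded curvature. For the five-dimensional black ring, we show that a light ring changes topology exactly once, while a nearly extremal ring first creates a separate spherical black hole at its centre.

## I. Introduction

The black ring [1] showed that higher-dimensional horizons need not be spherical. With a positive cosmological constant, thin stationary rings have been constructed approximately [2], and extremal ones have been excluded [3]. Exact dynamical examples come from the solutions of Kastor and Traschen [4] and their higher-dimensional form [5].

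Kimura [6] placed a ring source in the five-dimensional solution. By tracing null geodesics numerically, he found a horizon that changes from $S^1\times S^2$ to $S^3$. He derived the early-time thickness of the ring in a black string approximation, and noted that the curvature diverges along the horizon in the infinite past. He also suggested that other sources and dimensions should give other topologies.

For point sources in four dimensions, Brill, Horowitz, Kastor and Traschen [7] showed that the black holes coalesce when the total mass is below the extremal value. Further studies of these event horizons use numerical integration [8, 9] or plausibility arguments based on symmetry [10]. Apparent horizons of a periodic array were studied in [11]. Dahl and Larsson [12] realized unit normal bundles as apparent horizons of time-symmetric data with $\Lambda=0$ and a weak source. We use their choice of source, but we locate the event horizon of a full space-time, for the entire allowed range of masses.

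Our starting point is the variational description of horizons, as in [13]. The new observation is that the area theorem makes the horizon function superharmonic. This gives estimates that do not depend on the shape of the source.

The solutions are set up in §II. In §III we prove the general results, and in §IV we obtain finer ones for the single ring. We summarize in §V.

## II. Construction of the Solutions

We consider the Einstein–Maxwell Lagrangian $R-2\Lambda-F_{\mu\nu}F^{\mu\nu}$ in $n+1\ge4$ dimensions, and put
$$\Lambda=\tfrac12n(n-1)h^2,\qquad \lambda=(n-2)h>0,\qquad p=\frac{n-1}{n-2}.$$
Wherever $\Psi(x)$ is harmonic on $\mathbb R^n$, the fields
$$ds^2=-H^{-2}dt^2+(He^{-\lambda t})^{2/(n-2)}dx^2,\qquad A=\pm\sqrt{p/2}\;H^{-1}dt,\qquad H=1+e^{\lambda t}\Psi$$
solve the field equations [4, 5]. For $n=4$ this is the form used in [6]. We take
$$\Psi(x)=\int|x-x'|^{2-n}\,d\mu(x'),$$
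where $\mu$ is a positive measure of total mass $M$, with compact support $S$ contained in the ball $r=|x|\le r_0$. We assume that
$$\Psi\ge \frac{\rm const}{\operatorname{dist}(x,S)}\quad\text{near }S. \tag{1}$$
This holds for finitely many point masses, and for uniform sources on submanifolds of codimension at least three.

With $\tau=e^{-\lambda t}$ and $U=\tau+\Psi$, the metric becomes
$$ds^2=-\frac{d\tau^2}{\lambda^2U^2}+U^{2/(n-2)}dx^2 .$$
It is regular for $x\notin S$ and $U>0$. The coordinate $\tau$ *decreases* towards the future. If $\ell$ is Euclidean arc length, a curve is future causal when
$$-d\tau\ge\lambda U^p\,d\ell. \tag{2}$$
For a null geodesic with affine parameter $s$, let $T=dx/d\ell$ and $\omega=-(\lambda U)^{-2}d\tau/ds$. Hamilton's equations give
$$\frac{d\log\omega}{d\tau}=-\frac pU,\qquad \frac{dT}{d\ell}=\frac pU(\nabla\Psi)^\perp , \tag{3}$$
where $\perp$ denotes the part orthogonal to $T$.

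The convex function $f(z)=h(M+z)^p-z$ has a positive root exactly when
$$M\le M_{\rm ext}=\frac{(n-2)^{n-2}}{(n-1)^{n-1}h^{n-2}},$$
because $z/(M+z)^p$ is largest at $z=(n-2)M$. For $n=4$ we have $M_{\rm ext}=16/(27\lambda^2)$. Let $c$ be the smaller root. Then
$$c\le(n-2)M,\qquad h(M+c)^{p-1}=\frac c{M+c}\le\frac1p,\qquad c\le h^{2-n}p^{1-n}<\frac{h^{2-n}}e . \tag{4}$$
The two roots correspond to the black hole and cosmological horizons of the Reissner–Nordström–de Sitter solution of mass $M$.

## III. Global Structure for a General Source

### A. Event horizon

We say that an event *escapes* if it is the initial point of a future causal curve along which $r\to\infty$. Let $\mathcal E$ be the set of these events. The event horizon is $\partial\mathcal E$. We define
$$u(x)=\inf\{\tau:(\tau,x)\in\mathcal E\},$$
with $u=\infty$ on $S$. An observer can wait at fixed $x$, so $I^-(\mathcal E)=\{\tau>u\}$. The black hole region at time $\tau$ is $\{u>\tau\}$. All statements on topology refer to the slices $t=\text{const}$.

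**Theorem 1.** *If $M>M_{\rm ext}$, no event escapes. If $M\le M_{\rm ext}$, the following hold.*

*(a) The function $u$ is finite and locally Lipschitz off $S$, and $u\to\infty$ at $S$. The event horizon is the graph $\tau=u(x)$.*

*(b) The function $u$ is the Newtonian potential of a positive measure of total mass $c$.*

*(c) We have*
$$c(r+r_0)^{2-n}\le u,\qquad u\le c(r-r_0)^{2-n}\quad(r>r_0), \tag{5}$$
$$u(x)\le 2^{n-2}(n-1)^{n-1}M\operatorname{dist}(x,S)^{2-n}. \tag{6}$$

Thus, at every finite time, the source is hidden and the black hole region is confined to a neighbourhood of it.

**Proof.** *Step 1: bounds at large distance.* On an escaping curve $U>0$ and $\Psi\to0$, so $\tau>0$. By (2), $\tau\to0$. Put $z=\tau(r+r_0)^{n-2}$. Since $\Psi\ge M(r+r_0)^{2-n}$, inequality (2) gives
$$dz\le-(n-2)f(z)\,\frac{d\ell}{r+r_0}.$$
The integral of $d\ell/(r+r_0)$ diverges. If $M>M_{\rm ext}$, or if $z<c$ initially, then $f(z)$ stays above a positive constant and $z$ becomes negative, which is impossible. This proves the first claim and the lower bound in (5).

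For $r>r_0$ we have $\Psi\le M(r-r_0)^{2-n}$, so the radial curve $\tau=c(r-r_0)^{2-n}$ is causal. This gives the upper bound.

*Step 2: continuity.* Suppose that $\Psi\le K$ on a ball. A straight segment on which $(\tau+K)^{1-p}$ grows at rate $h$ per unit length is causal. Hence
$$G=(u+K)^{1-p}\ \text{ is $h$-Lipschitz on the ball}, \tag{7}$$
with $G=0$ where $u=\infty$. In particular, $u$ is locally Lipschitz where it is finite, and $|\nabla u|\le\lambda(u+\Psi)^p$.

By (1), (2) and $p>1$, the time needed to leave a fixed neighbourhood of $S$ diverges as the starting point approaches $S$. So $u:\mathbb R^n\to(0,\infty]$ is continuous.

*Step 3: generators.* Let $u(x_0)<\infty$, and take escaping curves from $(\tau_j,x_0)$ with $\tau_j\downarrow u(x_0)$. Parametrize them by $\tau$. They satisfy $|dx/d\tau|\le1/(\lambda\tau^p)$ and $u(x(\tau))\le\tau$, so they stay away from $S$. A subsequence converges to a causal curve from $(u(x_0),x_0)$, and this curve escapes by the lower bound in (5).

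The curve cannot enter $I^-(\mathcal E)$, since its initial point would then lie there too. So it remains on the achronal set $\tau=u$. It is therefore a null geodesic without conjugate points [14, Props. 4.5.10 and 4.5.12]. We call it a generator.

*Step 4: completeness.* On a generator, (4) and (5) give $U=O(\tau)$ and
$$\frac{\tau}{U}\le\frac1p+O(1/r)=\frac1p+O(\tau^{p-1}).$$
By (3), $\omega\le C/\tau$ as $\tau\to0$. Hence
$$ds=\frac{|d\tau|}{\lambda^2U^2\omega}\ge \text{const}\,\frac{|d\tau|}{\tau},$$
and the generator is future complete. This includes the case $M=M_{\rm ext}$.

*Step 5: superharmonicity.* We use the barrier form of the area theorem [15]. Consider the past light cone of the point at affine distance $s$ along the generator. Near $(u(x_0),x_0)$, the branch containing the generator is a smooth graph $\tau=\varphi(x)$. All of its points escape, so
$$\varphi\ge u,\qquad\varphi(x_0)=u(x_0),\qquad\nabla\varphi(x_0)=-\lambda U^pT. \tag{8}$$

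The sections $\tau=\text{const}$ of the cone are level sets of $\varphi$. Their area element is $U^p\,dA=|\nabla\varphi|\,dA/\lambda$, where $dA$ is Euclidean. Thus area is flux of $\nabla\varphi$, and the divergence theorem gives the past-directed expansion
$$\theta=\Big|\frac{d\tau}{ds}\Big|\,\frac{\triangle\varphi}{|\nabla\varphi|^2}.$$
The null energy condition holds, so Raychaudhuri's equation gives $\theta\le(n-1)/s$. Hence $\triangle\varphi(x_0)\le C/s$, with $C$ independent of $s$.

A continuous function that is touched from above at every point by smooth functions with $\triangle\varphi\le\epsilon$, for every $\epsilon>0$, is superharmonic [16]. By Step 4, $u$ is therefore superharmonic where it is finite. By continuity it is superharmonic on $\mathbb R^n$.

A positive superharmonic function that vanishes at infinity is a Newtonian potential [17]. Its total mass is $c$ by (5). This proves (b), and Newton's theorem gives
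$$\text{mean of $u$ on any sphere of radius $d$}\ \le\ c\,d^{2-n}. \tag{9}$$

*Step 6: finiteness.* Let $x\notin S$ and $d=\operatorname{dist}(x,S)/2$. On the ball of radius $d$ about $x$ we may take $K=Md^{2-n}$. By (9), some point of its boundary has $G\ge d(M+c)^{1-p}$. Then (7) and (4) give
$$G(x)\ge d\big[(M+c)^{1-p}-h\big]\ge\frac{d\,(M+c)^{1-p}}{n-1}.$$
Since $u\le G^{2-n}$ and $M+c\le(n-1)M$, this proves (6) and completes (a). ∎

By (5), this hypersurface is asymptotic to the Reissner–Nordström–de Sitter black hole horizon, so it is the one traced numerically in [6].

For $M<M_{\rm ext}$, it also bounds the events that can signal to the cosmological horizon. To see this, follow the spatial path of a generator with a null curve $\tilde\tau(\ell)$ that starts earlier. Then
$$\frac d{d\ell}\log\Big(1-\frac\tau{\tilde\tau}\Big)\ge\lambda(\tilde\tau+\Psi)^{p-1}\Big(\frac\Psi{\tilde\tau}-\frac1{n-2}\Big).$$
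The logarithm stays negative, so $\limsup\tilde\tau r^{n-2}\ge(n-2)M>c$. An outgoing radial ray from a suitable distant point of this curve then has $\tau r^{n-2}$ tending to the larger root of $f$.

### B. Late time behavior

We use a version of Alexandrov's reflection method. Let $\Phi$ be a map that does not increase distances, sends infinity to infinity, and satisfies $\Psi\circ\Phi\le\Psi$. By (2), it sends escaping curves to escaping curves. Hence
$$u(\Phi(x))\le u(x). \tag{10}$$
The inequality is strict if $\Psi(\Phi(x))<\Psi(x)$, because the image of a generator is then initially timelike.

In particular, suppose that $S$ lies strictly on one side of a hyperplane. Folding that side onto the other gives such a map. It follows that $u$ decreases strictly along radial rays for $r\ge r_0$. By (5), **every horizon section with $\tau<c(2r_0)^{2-n}$ is a star-shaped sphere $S^{n-1}$**, whatever the source.

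### C. Early time behavior

Let $\Sigma\subset\mathbb R^n$ be a compact smooth submanifold without boundary, of codimension $k$ with $3\le k\le n-1$. Let $\Psi_\Sigma$ be the potential of a uniform source on $\Sigma$ of mass $M\le M_{\rm ext}$. Put $\rho=\operatorname{dist}(x,\Sigma)$ and $N=\nabla\rho$. Rescaling the integral near $\Sigma$, as in [12], gives uniformly
$$\Psi_\Sigma=b\rho^{2-k}(1+o(1)),\qquad b=\frac M{\operatorname{vol}\Sigma}\int_{\mathbb R^{n-k}}\frac{d^{n-k}w}{(1+|w|^2)^{(n-2)/2}} .$$
We set $q=p(k-2)-1$, so that $0<q<k-2$.

**Theorem 2.** *There is a $\tau_0$ with the following properties.*

*(a) For $\Psi=\Psi_\Sigma$, every horizon section with $\tau\ge\tau_0$ is homeomorphic to the unit normal bundle of $\Sigma$. As $\tau\to\infty$, it lies at*
$$\rho=\Big(\frac{\lambda b^p}{q\tau}\Big)^{1/q}(1+o(1)). \tag{11}$$

*(b) For every $\tau_1>\tau_0$ there are finitely many point masses on $\Sigma$, of total mass $M$, whose horizon sections have this same topology for all $\tau_0\le\tau\le\tau_1$. In these solutions the slices $\tau=\text{const}>0$ are complete. Every polynomial invariant of the Riemann tensor is bounded on $\tau>0$, a region that contains the horizon and its exterior.*

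For a circle of radius $a$ and mass $m$ in $\mathbb R^4$, we have $b=m/2a$ and $q=1/2$. Then (11) reads $\rho\simeq\lambda^2m^3e^{2\lambda t}/2a^3$, which proves the estimate of [6].

**Proof.** Consider any source of mass $M$ supported in $\Sigma$ that satisfies (1) and
$$|\Psi-\Psi_\Sigma|\le1\quad\text{for }\rho\ge\rho_1 . \tag{12}$$
We estimate $u$ on $\rho\ge\rho_1$. All constants and error terms are independent of $\rho_1$ and of the source.

*Step 1: $u=O(\rho^{2-k})$.* Choose $\alpha>0$ so that the cap $\{\mathbf v:\mathbf v\cdot N\ge2\alpha\}$ covers at least $2/5$ of the unit sphere. Fix a small $d$, and let $\rho=\rho(x)\le d$. Since $\Sigma$ has a tubular neighbourhood, every direction in the cap satisfies $\rho(x+\ell\mathbf v)\ge\rho+\alpha\ell$ for $0\le\ell\le d$. Along these segments,
$$\Psi\le W(\ell):=C(\rho+\ell)^{2-k}.$$
By (9), some direction in the cap has $u(x+d\mathbf v)\le\frac52c\,d^{2-n}$.

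Since $5/2<e$, inequality (4) allows us to fix $\kappa>1$ and $\beta>0$ such that
$$V(\ell)=\big[\kappa h(\ell+\beta d)\big]^{2-n}$$
satisfies $V(d)\ge\frac52c\,d^{2-n}$. Note that $-V'=\kappa\lambda V^p$.

There is a constant $C_\kappa$ with $(V+2W)^p\le\kappa V^p+C_\kappa W^p$. For small $d$ we also have $-W'\ge\lambda C_\kappa W^p$, because $(\rho+\ell)W^{p-1}$ is a constant times a positive power of $\rho+\ell$. So the curve $\tau=V+W$ along the segment is causal, and it ends in $\mathcal E$. Hence $u(x)\le V(0)+W(0)=O(\rho^{2-k})$.

*Step 2: the asymptotic form.* Integrate $|\nabla u|\le\lambda(u+\Psi)^p$ inward along a normal from $\rho=d$. By Step 1, this gives $u=O(\rho^{-q})=o(\Psi)$. A second integration gives $u\le u_0(1+o(1))$, where
$$u_0(\rho)=\frac{\lambda b^p}{q}\rho^{-q}.$$
Conversely, an escaping curve crosses every tube between $\rho(x)$ and $d$. By (2), it needs at least the time $\lambda\int\Psi^pd\ell\ge u_0(1-o(1))$ to do so. Thus $u=u_0(1+o(1))$.

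*Step 3: monotonicity along normals.* Fix a small $\delta$. Choose $d_1$ so that the relative errors above are less than $\delta^2$ for $\rho\le2d_1$. Let $2\rho_1\le\rho=\rho(x)\le d_1$, and follow a generator from $x$ for a length $\delta\rho$, to a point $x'$.

By (2), $u$ drops by at least $(1-O(\delta))|u_0'|\,\delta\rho$. By Step 2 and the convexity of $u_0$, it drops by at most
$$|u_0'|\,\big[\rho(x')-\rho+O(\delta^2)\rho\big].$$
Since $|\nabla\Psi|\le(n-2)\Psi/\rho$, equation (3) shows that $T$ changes by $O(\delta)$ along this arc. The same holds for $N$. Therefore
$$\rho(x')-\rho=\delta\rho\,\big(T\cdot N+O(\delta)\big),$$
and comparison of the two bounds gives $T\cdot N\ge1-O(\delta)>0$ at $x$.

The barrier (8) now gives $u(x+\epsilon N)<u(x)$ for all small $\epsilon>0$. So $u$ decreases strictly along each normal for $2\rho_1\le\rho\le d_1$.

*Step 4: the sections.* Let $\tau_0$ exceed the bound (6) on $\rho\ge d_1$. Given $\tau_1$, choose $\rho_1$ so small that $u>\tau_1$ on the shell $\rho_1\le\rho\le2\rho_1$. Then $u>\tau_1$ inside the shell too, since escaping curves must cross it.

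For $\tau_0\le\tau\le\tau_1$, the set $\{u=\tau\}$ therefore meets each normal segment exactly once. Projection onto the unit normal bundle is a continuous bijection of compact sets, and hence a homeomorphism.

The potential $\Psi_\Sigma$ satisfies (12) for every $\rho_1$, which proves (a). A sufficiently fine Riemann sum for $\Psi_\Sigma$ satisfies (12) for the chosen $\rho_1$, which proves the topological part of (b).

*Step 5: curvature.* Use the orthonormal frame $-\lambda U\partial_\tau$, $U^{-1/(n-2)}\partial_i$. Its commutator coefficients are linear in $\lambda$ and $U^{-p}\partial_i\Psi$. So the Riemann components are polynomials in these quantities and $U^{-n/(n-2)}\partial_i\partial_j\Psi$.

For finitely many point masses, $|\partial^j\Psi|\le C\Psi^{1+j/(n-2)}$. Since $U>\Psi$ for $\tau>0$, all the components are bounded. Finally, $U^{1/(n-2)}\ge{\rm const}/|x-x_i|$ near each mass and $U>\tau$ at infinity, so the slices are complete. ∎

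Every closed manifold occurs as the base of such a horizon for large $n$. If $\Sigma$ is a hypersurface in $\mathbb R^{n-k+1}$, the horizon is $\Sigma\times S^{k-1}$. In particular, we obtain black rings $S^1\times S^{n-2}$ in every space-time dimension $n+1\ge5$.

The restriction $k\ge3$ is sharp. For $k=2$ we have $\Psi=O(\log(1/\rho))$. Start at a point of $\Sigma$ farthest from the origin and move radially outward. For small $d$, the curve $\tau=V(\ell)+\sqrt d-\sqrt\ell$ is causal on $0<\ell\le d$, by the splitting used in Step 1. It can then be continued along $\tau=c\,\ell^{2-n}$. So light leaves the source at finite $\tau$ and escapes. In particular, a ring source in four space-time dimensions is naked for every $M\le M_{\rm ext}$.

## IV. Event Horizon of the Single Black Ring

We now take $n=4$ and $dx^2=dr_1^2+r_1^2d\phi_1^2+dr_2^2+r_2^2d\phi_2^2$, with the ring potential of [6]:
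$$\Psi=\frac m{\sqrt{(r_1+a)^2+r_2^2}\,\sqrt{(r_1-a)^2+r_2^2}},\qquad\lambda^2m\le\frac{16}{27}.$$
By §III, the horizon is $S^1\times S^2$ at early times and $S^3$ at late times. What happens in between depends on the mass.

**Theorem 3.** *(a) If $\lambda^2m\le1/3$, the topology changes exactly once. The horizon section is $S^1\times S^2$ for $\tau>u(0)$ and $S^3$ for $\tau<u(0)$.*

*(b) If $9/16\le\lambda^2m\le16/27$, a new black hole forms at the centre at $\tau=u(0)$. For an interval of time afterwards, the horizon section has an $S^3$ component that encloses no source. It is disjoint from an $S^1\times S^2$ component that encloses the ring.*

We first reduce the problem to one variable. Folding across hyperplanes, as in (10), shows that $u$ decreases strictly in $r_2$, and also in $r_1$ for $r_1\ge a$.

So the region $\{u>\tau\}$ lies under a continuous graph over the set $\{g>\tau\}$, where $g(r_1)=u(r_1,0)$. A component of $\{g>\tau\}$ that contains $r_1=0$ gives a horizon $S^3$. A component at positive distance from $r_1=0$ gives $S^1\times S^2$. It therefore suffices to prove that $g$ increases strictly on $[0,a)$ in case (a), and that $g$ has a strict local maximum at $0$ in case (b).

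Introduce elliptic coordinates by $r_1+ir_2=a\cosh(\xi+i\eta)$, with $\xi\ge0$ and $0\le\eta\le\pi/2$. Put
$$\Omega=\sinh^2\xi+\sin^2\eta,\qquad v=\frac{a^2\tau}m,\qquad\gamma=\lambda\sqrt m,\qquad y=\tanh\xi .$$
Then $\Psi=m/(a^2\Omega)$. Discarding motion in $\phi_1$ and $\phi_2$ only shortens a curve, so (2) reduces to
$$-dv\ge\gamma L\sqrt{d\xi^2+d\eta^2},\qquad L(v,\Omega)=\frac{(1+v\Omega)^{3/2}}\Omega .$$
With $z=v\Omega=\tau/\Psi$, the partial derivatives of $L$ are
$$L_v=\tfrac32\sqrt{1+z},\qquad L_\Omega=\frac{\sqrt{1+z}\,(z-2)}{2\Omega^2}. \tag{13}$$
The change of sign at $z=2$ is the origin of the two behaviors.

### A. Light ring

Let $\gamma^2\le1/3$. Consider the curves $\eta=\text{const}$ with $z=2/(1+2y)$. Since $\partial_\xi\Omega/\Omega\ge2y$, they satisfy
$$-\Omega\frac{dv}{d\xi}\ge\frac{4(1+y+y^2)}{(1+2y)^2}>\gamma\Big(\frac{3+2y}{1+2y}\Big)^{3/2}=\gamma\Omega L .$$
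The strict inequality follows from
$$48(1+y+y^2)^2-(1+2y)(3+2y)^3=21-12y+16y^3+32y^4>0\qquad(0\le y\le1).$$
These curves are timelike and escape. Hence $u<2\Psi$ everywhere off the ring.

Now let $0<\eta_0<\eta_1\le\pi/2$. Suppose that, on the disc $\xi=0$, the value of $u$ at $\eta_0$ is at most its value at $\eta_1$. Take a generator from $(\xi,\eta)=(0,\eta_0)$, and replace $\eta$ by $\max(\eta,\eta_1)$, keeping $v$ and $\xi$. This does not increase $d\xi^2+d\eta^2$ and does not decrease $\Omega$. By (13), the new curve is causal wherever it has $z<2$.

The new curve starts in $\{\tau\le u\}$, where $z<2$, and a future causal curve cannot leave that set. By continuity, it is causal throughout. It is also initially timelike, and it escapes. Its initial point therefore has $\tau>u$, a contradiction.

Since $r_1=a\cos\eta$ on the disc, $g$ increases strictly on $[0,a)$. This proves (a).

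### B. Heavy ring

Let $\gamma\ge3/4$. On each sphere $r=\text{const}$, the potential is smallest at $r_1=0$. Mapping each point to the point with the same $r$ on a fixed ray in $r_1=0$, as in (10), shows that this ray carries a generator from the origin.

On this generator, $\Omega=\Omega_0:=\cosh^2\xi$ and $-dv/d\xi=\gamma L(v,\Omega_0)$. In terms of $Q=(1+z)^{-1/2}$, this equation is
$$2(1-y^2)\frac{dQ}{dy}+2y(Q-Q^3)=\gamma . \tag{14}$$
By (5), $z\to c/m\le2$ at infinity. So at $y=1$ we have $Q\ge1/\sqrt3$ and $2(Q-Q^3)=\gamma$. Since $\gamma>20/27$, it follows that $Q<2/3$ there.

*Step 1: a bound on the generator.* Let $\bar Q=\frac23-\frac3{16}(1-y)$. By concavity, $\bar Q-\bar Q^3\le\frac{10}{27}+\frac{1-y}{16}$. The left side of (14), evaluated on $\bar Q$, is therefore at most
$$\frac38+\frac{187}{216}\,y-\frac{y^2}2\le\frac38+\frac12\Big(\frac{187}{216}\Big)^2<\frac34 .$$
At a last point of contact between $Q$ and $\bar Q$ we would have $dQ/dy>d\bar Q/dy$. This is impossible, since $Q<\bar Q$ beyond it. So $Q<\bar Q$ on $[0,1]$. With $B=1-3Q^2=(z-2)/(z+1)$, we obtain
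$$\int_0^1B\,dy>1-3\int_0^1\bar Q^2dy=1-3\cdot\frac{763}{2304}>0 . \tag{15}$$

*Step 2: a family of escaping curves.* For $\delta>0$, define
$$w(\xi)=\int_\xi^\infty\big(\delta\,\Omega_0^{-2}-\gamma L_\Omega\big)\exp\Big(\gamma\int_\xi^{\xi'}L_v\Big)d\xi',$$
with all quantities evaluated on the generator. At infinity, $\gamma L_v\to3(1-Q^2)\le2$ and $L_\Omega=O(e^{-4\xi})$. So the integral converges, and $w=O(\Omega_0^{-2})$.

Consider the curve $\cos^2\eta=\epsilon$, on which $\Omega=\Omega_0-\epsilon$, with time coordinate $v+\epsilon w$. Taylor's formula gives, uniformly in $\xi$,
$$-\frac d{d\xi}(v+\epsilon w)-\gamma L(v+\epsilon w,\Omega_0-\epsilon)=\epsilon\delta\,\Omega_0^{-2}+O(\epsilon^2\Omega_0^{-3}).$$
For small $\epsilon$ this curve is timelike and escapes. Hence
$$g(a\sqrt\epsilon)\le g(0)+\epsilon\,\frac m{a^2}\,w(0). \tag{16}$$

*Step 3: the sign of $w(0)$.* Let $Q_0$ be the value of $Q$ at the origin. Equation (14) gives
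$$\exp\Big(\gamma\int_0^\xi L_v\Big)=\frac{Q^3}{Q_0^3}\,\Omega_0J,\qquad J=\exp\int_0^y\frac{y'B\,dy'}{1-y'^2}.$$
Also $L_\Omega=B/(2Q^3\Omega_0^2)$ and $dy=d\xi/\Omega_0$. Therefore
$$w(0)=-\frac\gamma{2Q_0^3}\int_0^1BJ\,dy+O(\delta).$$
Put $P=J-1-\log J\ge0$, so that $B(J-1)=(y^{-1}-y)\,dP/dy$. Since $P=O(y^4)$ at $y=0$, integration by parts gives
$$\int_0^{y_1}B(J-1)\,dy=(y_1^{-1}-y_1)P(y_1)+\int_0^{y_1}(1+y^{-2})P\,dy\ge0$$
for every $y_1<1$. With (15), this shows that $\int_0^1BJ\,dy>0$.

So $w(0)<0$ for small $\delta$. By (16), $g$ has a strict local maximum at the origin. Choose a small $r_*$ with $g(r_*)<g(0)$. For $g(r_*)<\tau<g(0)$, the points $0$ and $a$ lie in different components of $\{g>\tau\}$, separated by $r_*$. This proves (b). ∎

## V. Summary and Discussion

We have shown that the event horizon of a Kastor–Traschen space-time is the graph of a Newtonian potential. Its existence depends only on the total mass, with the sharp threshold $M_{\rm ext}$. This proves the topology change found numerically in [6] for every allowed mass, and extends it to all closed submanifolds of positive dimension and codimension at least three.

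The divergence of curvature along the horizon in [6] is not needed for a ring-shaped event horizon. Finitely many ordinary black holes placed on a circle give one for an arbitrarily long time, with bounded curvature on and outside it. We have not studied extensions beyond the cosmological chart, which in general have only finite differentiability [7].

Close to the extremal mass, a single ring does not simply close its hole. It passes through a stage that contains a transient black Saturn. A central component was seen numerically for two orthogonal rings in [6], and a similar precursory collapse occurs in mergers of neutron stars with black holes [18]. Here it is produced by one ring, in a region free of sources.

We have not determined the intermediate history for $1/3<\lambda^2m<9/16$, a range that includes the value $1/2$ plotted in [6]. In case (b) of Theorem 3, we have not excluded additional transient rings. It would be interesting to know whether a single critical mass separates the two behaviors.
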